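\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\Spp}{\mathit{Sp}}
\newcommand{\arr}{\rightarrow}
\newcommand{\se}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\Fill}{{\rm fill}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title[An isoperimetric gap]{An isoperimetric gap and the
Friedlander--Milnor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
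For a Chevalley group $G$ we prove a dichotomy. If the Friedlander--Milnor
conjecture holds for $G(\C)$ up to a given degree, then mod $\ell$
boundaries in $G(\ov{\F}_p)$ have fillings of linear size, uniformly for
large $p$. If it fails, then for a positive density of primes some boundary
of bounded size, defined over $\F_p$, needs $c\log p/\log\log p$ simplices.
The same threshold marks the end of the stable range for symplectic groups
over finite fields. The conjecture itself is not settled.
\end{abstract}

\maketitle

\section{Introduction}

The Friedlander--Milnor conjecture predicts that a Lie group has the same
homology with finite coefficients whether or not it is made discrete
\cite{mil}, \cite{f-m}. It is one of the main reasons for studying homology
stability. It is known for the stable complex classical groups \cite{sus},
\cite{kar}, and a stability theorem carries it over to a range of degrees in
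finite rank. Mirzaii obtained such a range for hyperbolic unitary groups
\cite{mir}, and Schlichting doubled it for symplectic groups \cite{sch}.

Over $\ov{\F}_p$ the conjecture is true in all degrees \cite{f-m}. Jardine
studied the passage from these fields to others by means of ultraproducts
\cite{jar}. Beke showed that the conjecture is equivalent to an
isoperimetric inequality in the bar complex of $G(\ov{\F}_p)$: the size of a
smallest filling of a boundary has to be bounded in terms of the size of the
boundary alone \cite{beke}.

Our main theorem shows that the bound may be allowed to grow with the field
of definition. Milnor's conjecture for $G(\C)$ already follows if mod $\ell$
boundaries of bounded size, defined over $\F_p$, can be filled with
$o(\log p/\log\log p)$ simplices. Such an estimate then improves itself to a
linear inequality with a constant independent of $p$. So no growth occurs
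between bounded and $\log p/\log\log p$ (Theorem \ref{gap0}). There is a
similar gap in each positive characteristic (Theorem \ref{gapp}).

I have not been able to prove the required estimate in any new degree. Thus
the note falls short of the conjecture and gives no new case of it. What it
adds to \cite{beke} is the lower bound in case of failure, and hence a weaker
sufficient condition. It also gives an unconditional result. For
$\Spp_{2n}$ over finite fields, integral homology stability has bounded cost
below degree $2n$, while in degree $2n$ there are cycles whose cost is
logarithmic up to a factor $\log\log q$ (Theorem \ref{stab}).

In section 2 we turn fillings into systems of polynomial equations. In
section 3 we count the points and the primes at which these systems can be
solved. This use of the arithmetic Nullstellensatz is in the spirit of
Koiran's work \cite{koi}. The gap theorems are proved in section 4, and the
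symplectic groups are treated in section 5.

We fix the following notation. By $G$ we mean a connected split reductive
group scheme over $\z$, with a closed embedding in some $\SL_N$. Examples are
$\GL_n$, $\mathit{SO}_{2n}$ and $\Spp_{2n}$. For a group $\Gamma$ and a ring
$\Lambda$, we write $C_j(\Gamma)=\Lambda[\Gamma^j]$ for the bar complex, with
differential $\partial=\sum_\nu(-1)^\nu d_\nu$. The size $|c|$ of a chain
$c$ is the number of simplices in its support. The ring $\Lambda$ is
arbitrary in sections 2 and 3, is $\F_\ell$ in section 4, and is $\z$ in
section 5. The letter $\kappa$ denotes a constant which may increase from one
line to the next and never depends on the parameter $L$.

\section{Fillings and polynomial equations}

Let $H$ be either a closed subgroup scheme of $G$ or the empty set. In the
second case we put $C_j(H(k))=0$. Let $j \ge 1$.

\begin{dfn}
For a field $k$ and $z \in C_j(G(k))$ we put
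\[
\cost_k(z)=\min\{|b|+|c| : z=\partial b+c,\ b \in C_{j+1}(G(k)),\
c \in C_j(H(k))\},
\]
with $\min\emptyset=\infty$. If $H$ is empty we write $\Fill_k(z)$ for this
number.
\end{dfn}

\begin{dfn}
Let $Z$ be $\z$ or $\F_p$, let $t=(t_1, \dots, t_e)$ with $e \ge 1$, and let
$0 \neq g \in Z[t]$. Let $f \in Z[t,Y]$ be monic in $Y$ and irreducible over
the fraction field of $Z[t]$. We call
\[
A=Z[t,Y,W]/(f,\ gW-1)
\]
a {\it standard ring}. It is a domain. We write $\Omega$ for an algebraic
closure of its fraction field.
\end{dfn}

After adjoining a transcendental element if necessary, any finite subset of a
field lies in a standard ring. To see this, choose a separating transcendence
basis $t$ of the field it generates and a primitive element which is integral
over $Z[t]$, and let $g$ be a common denominator.

For a homomorphism $x: A \arr k$ and a chain $z$ in $G(A)$, we write $z_x$
for the image of $z$ in $G(k)$.

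\begin{lem}\label{systems}
Let $A$ be a standard ring and $z \in C_j(G(A))$. For every $L \ge 2$ there
is a family of at most $L^{\kappa L}$ systems of polynomial equations over
$Z$, in $t, Y, W$ and further unknowns, with the following properties.
\par {\rm (i)} Each system contains the equations $f=0$ and $gW=1$, and has
at most $\kappa L$ unknowns and at most $\kappa L$ equations. Up to renaming
the unknowns, all the equations belong to one finite list which does not
depend on $L$.
\par {\rm (ii)} If $x: A \arr k$ and $\cost_k(z_x) \le L$, then one of the
systems has a solution in $k$ extending $x$.
\par {\rm (iii)} If one of the systems has a solution in $k$ extending $x$,
then $\cost_k(z_x)$ is finite.
\end{lem}
\begin{proof}
Write $z=\sum_{i=1}^m \gamma_i s_i$ with $s_i \in G(A)^j$, and represent the
entries of the $s_i$ by polynomials in $t, Y, W$. Take unknown simplices
$u_1, \dots, u_L \in G^{j+1}$ and $v_1, \dots, v_L \in H^j$. The $v_i$ are
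omitted if $H$ is empty. Let $I$ be the set of symbols
\[
d_\nu u_i \ \ (0 \le \nu \le j+1), \qquad v_i, \qquad s_i.
\]
Given $\lambda_i, \mu_i \in \Lambda$, we assign to these symbols the weights
$(-1)^\nu\lambda_i$, $\mu_i$ and $-\gamma_i$ respectively. Call a partition
of $I$ admissible if the $\lambda_i$ and $\mu_i$ can be chosen so that every
block has total weight zero. Since $|I| \le (j+3)L+m$, there are at most
$|I|^{|I|} \le L^{\kappa L}$ partitions.

To an admissible partition we attach the following system. It consists of
$f=0$ and $gW=1$, the equations saying that $u_i \in G^{j+1}$ and
$v_i \in H^j$, and the equations saying that each member of a block equals
one chosen member of that block. The entries of $d_\nu u_i$ are entries of
$u_i$ or of a product of two of its matrices. This gives (i).

A solution extending $x$ satisfies
$z_x=\partial(\sum\lambda_iu_i)+\sum\mu_iv_i$, which gives (iii). Conversely,
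let $z_x=\partial b+c$ with $|b|+|c| \le L$. Add simplices with coefficient
zero until $b$ and $c$ (if present) have $L$ terms each, and partition $I$
according to equality of simplices. This partition is admissible and its
system is solved. This gives (ii).
\end{proof}

\begin{rem}\label{ext}
\par (i) The constant $\kappa$ depends only on $j$, $m$, the equations of $G$
and $H$, and the degrees of the polynomials involved. It does not depend on
$p$.
\par (ii) Let $k \se k'$ be algebraically closed fields. The same systems,
with coefficients in $k$, and the Nullstellensatz show that a chain in $G(k)$
has finite cost over $k$ if and only if it has finite cost over $k'$. In
particular $H_j(G(k), \Lambda) \arr H_j(G(k'), \Lambda)$ is injective.
\end{rem}

The degree of an affine algebraic set is the sum of the degrees of its
irreducible components. We use two facts from \cite{hei}, also recalled in
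\cite[1.2.1]{kps}: one has $\deg(V \cap V') \le \deg V \deg V'$, and the
closure of the image of $V$ under a linear map has degree at most $\deg V$.
For $V \se \A^e$ and a finite non-empty set $S$ of scalars, the first fact
implies
\begin{equation}\label{grid}
\#(V \cap S^e) \le \deg V \cdot (\# S)^{\dim V}.
\end{equation}
Indeed, on an irreducible $V$ of positive dimension some coordinate is not
constant. Cut $V$ with the $\#S$ corresponding hyperplanes and use induction
on the dimension.

\begin{prp}\label{locus}
Let $A$ be a standard ring with prime field $k_0$ of its fraction field, and
let $z_1, \dots, z_r \in C_j(G(A))$ have infinite cost over $\Omega$. For
every $L \ge 2$ there is a proper closed subset $V_L$ of $\A^e$ over
$\ov{k}_0$, of degree at most $L^{\kappa L}$, with the following property. If
$a \in \ov{k}_0^{\,e}$ is not in $V_L$, then none of the systems attached to
$z_1, \dots, z_r$ in Lemma \ref{systems} has a solution in $\ov{k}_0$ with
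$t=a$.
\end{prp}
\begin{proof}
Let $V$ be the zero set of one of the systems, and let $D$ bound the degrees
of the equations. Then $\deg V \le D^{\kappa L}$, so the closure of the
projection of $V$ to the $t$-space has degree at most $D^{\kappa L}$.

We claim that this closure is not all of $\A^e$. Otherwise the projection,
being constructible, contains a non-empty open set defined over $\ov{k}_0$.
This remains true over $\ov{k_0(t)}$, and the tautological point $t$ lies in
that open set. We get a solution in $\ov{k_0(t)}$ extending a homomorphism
$x: A \arr \ov{k_0(t)}$ with $x(t)=t$. Since $f$ is irreducible, $x$ extends
to an isomorphism $\Omega \simeq \ov{k_0(t)}$. By Lemma \ref{systems}(iii)
one of the $z_i$ has finite cost over $\Omega$, a contradiction.

Let $V_L$ be the union of these closures. There are at most $rL^{\kappa L}$
of them.
\end{proof}

\section{Specialization to finite fields}

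In this section $A$ and $z_1, \dots, z_r$ are as in Proposition \ref{locus}.
For large $X$ we put
\[
\rho(X)=\frac{\log X}{\log\log X}.
\]
If $c>0$ is small in terms of $\kappa$, and $X$ is large, then
$L=\lfloor c\rho(X) \rfloor$ satisfies $L^{\kappa L} \le X^{1/3}$.

\begin{prp}\label{charp}
Let $Z=\F_p$. There is $c>0$ such that the following hold for large powers
$q$ of $p$.
\par {\rm (i)} For all but at most $q^{e-2/3}$ points $a \in \F_q^e$, every
$x: A \arr \ov{\F}_p$ with $x(t)=a$ satisfies
$\cost_{\ov{\F}_p}((z_i)_x) \ge c\rho(q)$ for all $i$.
\par {\rm (ii)} If $\F_q$ contains a certain fixed finite field, there is
such an $x$ with values in $\F_q$.
\end{prp}
\begin{proof}
Take $L=\lfloor c\rho(q) \rfloor$. By (\ref{grid}) the set $V_L$ has at most
$q^{1/3}q^{e-1}$ points in $\F_q^e$. At any other point the cost exceeds $L$,
by Proposition \ref{locus} and Lemma \ref{systems}(ii). This proves (i).

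Let $f_1$ be an absolutely irreducible factor of $f$, and let $\F_q$ contain
its coefficients. By the Lang--Weil estimate \cite{l-w}, the hypersurface
$f_1=0$ has $q^e+O(q^{e-1/2})$ points over $\F_q$. At most $\deg_Y f$ of them
lie over a given $a$, and $g$ vanishes at $O(q^{e-1})$ points $a$. So a
positive proportion of the points $a \in \F_q^e$ extend to homomorphisms
$A \arr \F_q$. For large $q$ one of them is not exceptional in (i).
\end{proof}

In characteristic zero a system without solutions may acquire some modulo
$p$. The following theorem limits the number of primes for which this
happens. The height of an integer polynomial is the logarithm of the largest
absolute value of its coefficients.

\begin{thm}[Krick--Pardo--Sombra]\label{nullst}
Let $f_1, \dots, f_s \in \z[x_1, \dots, x_\nu]$ have degree at most $D$,
height at most $h$, and no common complex zero. Then the ideal which they
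generate contains an integer $M \neq 0$ with
\[
\log|M| \le 4\nu(\nu+1)D^\nu\bigl(h+\log s+(\nu+7)D\log(\nu+1)\bigr).
\]
\end{thm}
\begin{proof}
See \cite[Thm. 1]{kps}.
\end{proof}

\begin{prp}\label{char0}
Let $Z=\z$. There are $c>0$ and a set of primes of positive density such
that, for every $p$ in this set, there is $x: A \arr \F_p$ with
\[
\cost_{\ov{\F}_p}((z_i)_x) \ge c\rho(p) \qquad (1 \le i \le r).
\]
\end{prp}
\begin{proof}
Let $f_1$ be an absolutely irreducible factor of $f$, monic in $Y$, with
coefficients in a number field $E$. Its reduction modulo all but finitely
many primes of $E$ is absolutely irreducible. Let $\mathcal{P}$ be the set of
sufficiently large primes which split completely in $E$. It has positive
density by the Chebotarev theorem. As in the previous proof, there is
$\epsilon>0$ such that for $p \in \mathcal{P}$ at least $\epsilon p^e$ points
of $\F_p^e$ extend to homomorphisms $A \arr \F_p$.

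Let $X$ be a large integer, $L=\lfloor c\rho(X) \rfloor$ and
$B=\{1, \dots, 2X\}^e$. By (\ref{grid}),
\[
\#(B \cap V_L) \le L^{\kappa L}(2X)^{e-1}.
\]
Let $a \in B \setminus V_L$ and substitute $t=a$ in the systems attached to
$z_1, \dots, z_r$. We obtain at most $L^{\kappa L}$ systems without complex
solutions. By Lemma \ref{systems}(i) each of them has at most $\kappa L$
unknowns and equations, bounded degree, and height at most $\kappa\log X$.
Let $M_a$ be the product of the integers provided by Theorem \ref{nullst}.
Then
\[
M_a \neq 0, \qquad \log|M_a| \le L^{\kappa L}\log X.
\]
We now fix $c$ so small that $L^{\kappa L} \le X^{1/3}$ in both estimates.
Thus $M_a$ has at most $2X^{1/3}\log X$ prime divisors. If $p \nmid M_a$,
none of the systems has a solution in $\ov{\F}_p$ with $t=a$. By Lemma
\ref{systems}(ii), every $x: A \arr \F_p$ with $x(t)=a \bmod p$ then gives
cost greater than $L$ for all $z_i$.

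For $p \in \mathcal{P}$ with $X<p \le 2X$, let $B_p$ be the set of
$a \in B \setminus V_L$ whose reduction extends to a homomorphism
$A \arr \F_p$. The box $B$ meets every residue class modulo $p$, so
$\#B_p \ge \epsilon X^e/2$ for large $X$. Call $p$ bad if it divides $M_a$
for every $a \in B_p$. Counting the pairs $(a,p)$ with $p \mid M_a$, we get
\[
\#\{\text{bad } p\} \cdot \epsilon X^e/2 \le (2X)^e \cdot 2X^{1/3}\log X.
\]
So there are $O(X^{1/3}\log X)$ bad primes between $X$ and $2X$. Letting $X$
run through the powers of $2$, we see that the bad primes have density zero.
The other large primes in $\mathcal{P}$ have the required property, after
halving $c$.
\end{proof}

\section{The gap theorem}

In this section $\Lambda=\F_\ell$, the subgroup $H$ is empty, and all
characteristics are different from $\ell$. Let $\beta_j$ be the dimension of
$H_j(BG(\C)^{\rm top}, \F_\ell)$, which is finite.

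\begin{thm}[Friedlander--Mislin, Milnor]\label{fm}
For every algebraically closed field $k$, the comparison map
\[
H_j(G(k), \F_\ell) \arr H_j(BG(\C)^{\rm top}, \F_\ell)
\]
is surjective. It is bijective for $k=\ov{\F}_p$.
\end{thm}
\begin{proof}
See \cite{f-m} and \cite{mil}, or the summary in \cite[Sec. 3]{beke}.
\end{proof}

The Friedlander--Milnor conjecture for $G(k)$ in degree $j$ asserts that this
map is bijective. Equivalently, $\dim H_j(G(k), \F_\ell) \le \beta_j$.

\begin{dfn}
For a prime power $q$, let $\delta_j(q,m)$ be the largest value of
$\Fill_{\ov{\F}_q}(z)$, where $z$ runs through the chains in $C_j(G(\F_q))$
which have size at most $m$ and are boundaries in $G(\ov{\F}_q)$.
\end{dfn}

\begin{thm}\label{gap0}
Let $d \ge 1$.
\par {\rm (i)} Assume that the conjecture holds for $G(\C)$ in all degrees
$j \le d$. Then there is a constant $C$ such that, for every algebraically
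closed field $k$ of characteristic zero or greater than $C$, every boundary
$z$ of degree at most $d$ in $G(k)$ satisfies
\[
\Fill_k(z) \le C|z|.
\]
\par {\rm (ii)} Assume that the conjecture fails for $G(\C)$ in degree $j$.
Then there are $m$ and $c>0$ such that
\[
\delta_j(p,m) \ge c\,\frac{\log p}{\log\log p}
\]
for a set of primes $p$ of positive density.
\end{thm}
\begin{proof}
We begin with (ii). Choose $\beta_j+1$ cycles in $G(\C)$ whose classes are
linearly independent. Let $z_1, \dots, z_r$ be all their non-trivial
$\F_\ell$-linear combinations, and let $m$ bound the sizes of the $z_i$.
These cycles are defined over a standard ring $A$, and by Remark
\ref{ext}(ii) none of them is a boundary in $G(\Omega)$. Let $p \neq \ell$
and $x: A \arr \F_p$ be as in Proposition \ref{char0}. By Theorem \ref{fm}
the space $H_j(G(\ov{\F}_p), \F_\ell)$ has dimension $\beta_j$. Hence one of
the $(z_i)_x$ is a boundary in $G(\ov{\F}_p)$. It has size at most $m$, and
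all its fillings have size at least $c\rho(p)$.

We turn to (i). Any finitely many cycles over a field of characteristic zero
are defined over a subfield which embeds in $\C$. By Remark \ref{ext}(ii) and
Theorem \ref{fm} it follows that $\dim H_j(G(k), \F_\ell)=\beta_j$ for
$j \le d$ and every algebraically closed $k$ of characteristic zero. Choose
cycles $e_{j,1}, \dots, e_{j,\beta_j}$ giving a basis of
$H_j(G(\ov{\q}), \F_\ell)$. They are defined over a ring
$R=\mathcal{O}_E[1/M]$, where $E$ is a number field. Again by Remark
\ref{ext}(ii), they give a basis over every algebraically closed $k$ of
characteristic zero, for every homomorphism $R \arr k$.

We claim that for every $j \le d$ and $m$ there is an $L$ with the following
property. If $k$ is algebraically closed of characteristic zero or greater
than $L$, and $R \arr k$ is a homomorphism, then every $j$-cycle $z$ in
$G(k)$ of size at most $m$ can be written as
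\begin{equation}\label{bounded}
z=\sum_i\lambda_ie_{j,i}+\partial b, \qquad |b| \le L.
\end{equation}
Otherwise we have a counterexample $(k_L, z_L)$ for every $L$. A
non-principal ultraproduct of the $k_L$ is an algebraically closed field of
characteristic zero over $R$, and the $z_L$ define a cycle $z$ over it. This
cycle satisfies (\ref{bounded}) for some $b$. The equation (\ref{bounded})
amounts to finitely many equalities of simplices, so it holds, with the same
bound on $|b|$, for infinitely many $z_L$. This is a contradiction. The use
of ultraproducts here follows \cite{jar} and \cite{beke}.

Next we construct, for $j \le d$, linear maps
$h_j: C_j(G(k)) \arr C_{j+1}(G(k))$ and maps $\pi_j$ from $C_j(G(k))$ to the
span of the $e_{j,i}$, such that
\begin{equation}\label{homotopy}
{\rm id}=\pi_j+\partial h_j+h_{j-1}\partial, \qquad |h_j(z)| \le L_j|z|.
\end{equation}
Here the $L_j$ do not depend on $k$, and $k$ has characteristic zero or
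sufficiently large. In particular it receives a homomorphism from $R$. We
start with $h_{-1}=h_0=0$ and $\pi_0={\rm id}$.

Assume that (\ref{homotopy}) holds in degree $j<d$. Then the $e_{j,i}$ span
$H_j(G(k), \F_\ell)$, so they form a basis by Theorem \ref{fm}. Hence $\pi_j$
vanishes on boundaries, and
\begin{equation}\label{fillit}
z=\partial h_j(z) \quad \text{for every boundary } z \text{ of degree } j.
\end{equation}
If $\sigma$ is a $(j+1)$-simplex, it follows that $\sigma-h_j\partial\sigma$
is a cycle. Its size is at most $1+(j+2)L_j$. We apply (\ref{bounded}) to
this cycle and let $\pi_{j+1}(\sigma)$ and $h_{j+1}(\sigma)$ be the resulting
$\sum_i\lambda_ie_{j+1,i}$ and $b$. This completes the construction. Only
finitely many instances of the claim were used, so only finitely many
characteristics were excluded. The argument for (\ref{fillit}) also applies
to $j=d$, and (i) follows.
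\end{proof}

\begin{cor}\label{crit}
The following conditions are equivalent.
\par {\rm (i)} The conjecture holds for $G(\C)$ in all degrees $j \le d$.
\par {\rm (ii)} There is a constant $C$ such that $\delta_j(q,m) \le Cm$ for
all $j \le d$, all $m$, and all powers $q$ of primes greater than $C$.
\par {\rm (iii)} For all $j \le d$ and all $m$, we have
$\delta_j(p,m)=o(\log p/\log\log p)$ as $p$ tends to infinity in a set of
primes of density one.
\end{cor}
\begin{proof}
Theorem \ref{gap0}(i) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)
is clear. A set of density one meets a set of positive density in infinitely
many primes, so Theorem \ref{gap0}(ii) gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{thm}\label{gapp}
Fix a prime $p \neq \ell$. The following conditions are equivalent.
\par {\rm (i)} The conjecture holds in all degrees $j \le d$ for $G(k)$, for
every algebraically closed field $k$ of characteristic $p$.
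\par {\rm (ii)} There is a constant $C$ such that $\Fill_k(z) \le C|z|$ for
every such $k$ and every boundary $z$ of degree at most $d$.
\par {\rm (iii)} For all $j \le d$ and all $m$, we have
$\delta_j(p^r,m)=o(r/\log r)$ as $r$ tends to infinity.
\end{thm}
\begin{proof}
Assume (i), and choose the cycles $e_{j,i}$ over a finite field $R$. They
give a basis over every algebraically closed extension of $R$, by Remark
\ref{ext}(ii). The proof of Theorem \ref{gap0}(i), with all fields of
characteristic $p$, now gives (ii). Clearly (ii) implies (iii).

If (i) fails in degree $j$, choose $z_1, \dots, z_r$ as in the proof of
Theorem \ref{gap0}(ii), over a standard ring of characteristic $p$.
Proposition \ref{charp}(ii) and Theorem \ref{fm} give
$\delta_j(q,m) \ge c\rho(q)$ for all large $q$ such that $\F_q$ contains a
fixed finite field. This contradicts (iii).
\end{proof}

\section{Homology stability of symplectic groups over finite fields}

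Let $G_n=\Spp_{2n}$, with hyperbolic pairs $(e_{2i-1}, e_{2i})$, and embed
$G_{n-1}$ in $G_n$ by $A \mapsto \diag(I_2, A)$. In this section
$\Lambda=\z$, $G=G_n$ and $H=G_{n-1}$. Thus the cost of a cycle is the number
of simplices needed to move it into the smaller group. We use two known
results.

\begin{thm}\label{known}
Let $k$ be an infinite field.
\par {\rm (i)} The map $H_j(G_{n-1}(k), \z) \arr H_j(G_n(k), \z)$ is
surjective for $j \le 2n-1$ and bijective for $j \le 2n-2$.
\par {\rm (ii)} Let $E_i(a) \in \GL_N(k)$ be the diagonal matrix with $a$ in
the $i$-th place and $1$ elsewhere. There is a homomorphism
$s: H_N(\GL_N(k), \z) \arr K_N^M(k)$ which vanishes on the image of
$H_N(\GL_{N-1}(k), \z)$ and sends $E_1(a_1) \wedge \dots \wedge E_N(a_N)$ to
$\{a_1, \dots, a_N\}$.
\end{thm}
\begin{proof}
See \cite{sch} for (i) and \cite{nes-sus} for (ii).
\end{proof}

Here, for commuting elements $g_1, \dots, g_N$, we write
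\[
g_1 \wedge \dots \wedge g_N=
\sum_{\tau \in \Sigma_N}{\rm sign}(\tau)[g_{\tau(1)}|\dots|g_{\tau(N)}].
\]
This is the shuffle product of the cycles $[g_i]$, and its homology class is
multilinear and alternating. Let $D_i(a)=E_{2i-1}(a)E_{2i}(a)^{-1} \in G_n$.
For $n$-tuples of units $x$ and $y$ we put
\[
z(x,y)=D_1(x_1) \wedge D_1(y_1) \wedge \dots \wedge D_n(x_n) \wedge D_n(y_n).
\]

\begin{thm}\label{stab}
Let $n \ge 1$.
\par {\rm (i)} For $1 \le j<2n$ and every $m$ there is an $L$ with the
following property. Over any field $k$ with more than $L$ elements, every
$j$-cycle in $G_n(k)$ which is a sum of at most $m$ simplices with signs has
cost at most $L$.
\par {\rm (ii)} There are $c, C>0$ such that the following holds for all
large prime powers $q$. Each $2n$-cycle $z(x,y)$ over $\F_q$ is the boundary
of a chain of size at most $C\log q$ in $G_n(\F_q)$. But for all except at
most $q^{2n-2/3}$ pairs $(x,y)$,
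\[
\cost_{\ov{\F}_q}(z(x,y)) \ge c\,\frac{\log q}{\log\log q}.
\]
\end{thm}
\begin{proof}
If (i) is false, take a counterexample $(k_L, z_L)$ for every $L$. A
non-principal ultraproduct of the $k_L$ is an infinite field, and the $z_L$
define a cycle $z$ over it. By Theorem \ref{known}(i), $z=\partial b+c$ with
$c$ in $G_{n-1}$. The same relation, with the same coefficients, holds for
infinitely many $z_L$, a contradiction.

For the upper bound in (ii) we work in the diagonal torus. The shuffle
product is a chain map, so it is enough to fill $D_1(x_1) \wedge D_1(y_1)$
with $O(\log q)$ simplices. For commuting $u, u', v$ we have
\[
u \wedge v+u' \wedge v-(uu') \wedge v=
\partial([u|u'|v]-[u|v|u']+[v|u|u']).
\]
Let $\gamma$ generate the cyclic group $D_1(\F_q^\ast)$, and write the two
elements as $\gamma^a$ and $\gamma^b$ with $1 \le a, b<q$. Following the
binary expansion of $a$, we see that
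$\gamma^a \wedge \gamma^b-a(\gamma \wedge \gamma^b)$ bounds a chain of size
$O(\log q)$. The same is true of
$\gamma \wedge \gamma^b-b(\gamma \wedge \gamma)$, and
$\gamma \wedge \gamma=0$. Multiplication by an integer does not increase the
size of a chain, so the upper bound follows.

For the lower bound take the standard ring $A=\F_p[x_i^{\pm 1}, y_i^{\pm 1}]$
and regard $z(x,y)$ as a cycle in $\GL_{2n}(\Omega)$. Expand its class by
multilinearity in terms of the $E_\nu$. A term which omits an index $\nu$
comes from a conjugate of $\GL_{2n-1}$ and is killed by $s$. In the other
terms the $i$-th pair of factors contributes
\[
-E_{2i-1}(x_i) \wedge E_{2i}(y_i)+E_{2i-1}(y_i) \wedge E_{2i}(x_i).
\]
Since $\{y_i,x_i\}=-\{x_i,y_i\}$, we get
\[
s(z(x,y))=(-2)^n\{x_1, y_1, \dots, x_n, y_n\}.
\]
This symbol has infinite order in $K_{2n}^M(\F_p(x,y))$, because an iterated
residue maps it to $\pm1 \in \z$. By the norm maps, the kernel of the map to
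$K_{2n}^M(\Omega)$ is a torsion group. Hence $s(z(x,y)) \neq 0$. But $s$
vanishes on the classes coming from $G_{n-1}(\Omega)$, so $z(x,y)$ has
infinite cost over $\Omega$. Now apply Proposition \ref{charp}(i). By Remark
\ref{ext}(i), its constants do not depend on $p$.
\end{proof}

With finite coefficients the logarithmic growth in degree $2n$ disappears.

\begin{cor}
For every $n$ and $\ell$ there is a constant $C$ with the following property.
If $p>C$, then every mod $\ell$ boundary $z$ of degree at most $2n$ in
$\Spp_{2n}(\ov{\F}_p)$ has a filling of size at most $C|z|$.
\end{cor}
\begin{proof}
The conjecture holds for the stable group $\Spp(\C)$ \cite{kar}. In degrees
at most $2n$ the homology of $\Spp_{2n}(\C)$ is stable, both for the usual
topology and, by Theorem \ref{known}(i), for the discrete one. So Theorem
\ref{gap0}(i) applies with $d=2n$.
\end{proof}

\begin{rem}
\par (i) That $K_2$ does not commute with ultraproducts of finite fields goes
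back to Magid \cite{mag}. For $n=1$, Theorem \ref{stab}(ii) is a quantitative
form of this phenomenon.
\par (ii) Theorem \ref{stab}(ii) also shows that the lower bounds of section
3, which are valid for any coefficient ring, are optimal up to the factor
$\log\log q$. I do not know whether this factor can be removed.
\end{rem}

\begin{thebibliography}{99}

\bibitem{beke} Beke, T. Isoperimetric inequalities and the
Friedlander--Milnor conjecture. arXiv:math/0403426.

\bibitem{f-m} Friedlander, E. M.; Mislin, G. Cohomology of classifying spaces
of complex Lie groups and related discrete groups. Comment. Math. Helv.
{\bf 59} (1984), 347--361.

\bibitem{hei} Heintz, J. Definability and fast quantifier elimination in
algebraically closed fields. Theoret. Comput. Sci. {\bf 24} (1983), 239--277.

\bibitem{jar} Jardine, J. F. Ultraproducts and the discrete cohomology of
algebraic groups. Algebraic $K$-theory (Toronto, 1996), Fields Inst. Commun.
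{\bf 16}, Amer. Math. Soc., 1997.

\bibitem{kar} Karoubi, M. Relations between algebraic $K$-theory and
Hermitian $K$-theory. J. Pure Appl. Algebra {\bf 34} (1984), 259--263.

\bibitem{koi} Koiran, P. Hilbert's Nullstellensatz is in the polynomial
hierarchy. J. Complexity {\bf 12} (1996), 273--286.

\bibitem{kps} Krick, T.; Pardo, L. M.; Sombra, M. Sharp estimates for the
arithmetic Nullstellensatz. Duke Math. J. {\bf 109} (2001), 521--598.

\bibitem{l-w} Lang, S.; Weil, A. Number of points of varieties in finite
fields. Amer. J. Math. {\bf 76} (1954), 819--827.

\bibitem{mag} Magid, A. R. Ultrafunctors. Canad. J. Math. {\bf 27} (1975),
372--375.

\bibitem{mil} Milnor, J. On the homology of Lie groups made discrete.
Comment. Math. Helv. {\bf 58} (1983), 72--85.

\bibitem{mir} Mirzaii, B. Homology stability for unitary groups II. arXiv
preprint, 2003.

\bibitem{nes-sus} Nesterenko, Yu. P.; Suslin, A. A. Homology of the general
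linear group over a local ring, and Milnor's $K$-theory. Math. USSR-Izv.
{\bf 34} (1990), 121--145.

\bibitem{sch} Schlichting, M. On the homology stability problem for
symplectic groups. arXiv preprint.

\bibitem{sus} Suslin, A. A. On the $K$-theory of local fields. J. Pure Appl.
Algebra {\bf 34} (1984), 301--318.

\end{thebibliography}
\end{document}
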